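# Asymptotic Theory of Rerandomization with Many Covariates and Stringent Balance Criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under rerandomization with the Mahalanobis distance, the difference-in-means estimator is asymptotically a mixture of a Gaussian and a truncated Gaussian component. Existing proofs need the acceptance probability to exceed the error of a normal approximation, which limits stringent designs to $K=o(\log n)$ covariates for $n$ units. We remove this restriction. When no leverage is much larger than the average, the limit law holds for $K=o(\sqrt n)$ with arbitrary group sizes and for $K=o(n)$ with equal group sizes, even if the acceptance probability is exponentially small in $K$. Counterexamples show that both ranges are optimal. We also locate the smallest admissible threshold. With equal groups and maximum leverage $h$, it is $(2/\pi^2)Kh\log K$, including the constant, when $K\to\infty$ and $Kh\to0$. Its order remains $Kh\log K$ up to $K=n^{1-c}$.

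## 1. Introduction

Random assignment has been the basis of experimental inference since Fisher (1935), but a single draw can leave the two groups with visibly different covariates. Morgan and Rubin (2012) formalized a remedy: redraw the assignment until the Mahalanobis distance between the group means of $K$ covariates is at most a threshold $a$. Li, Ding and Rubin (2018) derived the limit law of the difference-in-means estimator under this design for fixed $K$ and $a$. As $a/K$ decreases, their limit approaches that of the regression adjusted estimator of Lin (2013). This invites experimenters to use many covariates and a small threshold.

The strongest justification of this practice that we know is due to Wang and Li (2022). They let $K$ and $a$ vary with $n$, provided that the acceptance probability dominates the error in a multivariate Berry–Esseen bound. For $a\le K/2$ the acceptance probability is exponentially small in $K$, so their theory reaches the precision of regression adjustment only when $K=o(\log n)$. Recent work still quotes this range (Cytrynbaum 2026), and better polynomial Berry–Esseen rates cannot enlarge it. Meanwhile, Markov chain methods have been developed for very small acceptance probabilities (Lu, Zhang and Zhu 2026). Other designs, such as the Gram–Schmidt walk (Harshaw et al. 2024), handle many covariates, but they are not uniform on the acceptance region.

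We show that the logarithmic barrier is not a property of rerandomization. Our proofs control relative errors on the acceptance region, and they extend the limit law to $K=o(\sqrt n)$ in general and to $K=o(n)$ for equal groups. We then exhibit three ways in which the law fails: through lattice effects when $a$ is too small, through bias when the groups are unequal, and through variance inflation when $K$ is proportional to $n$. These examples match our ranges for $K$. They also match our range for $a$, apart from a gap when $K=n^{1-o(1)}$ that Section 6 describes.

## 2. Framework, Notation, and Basic Results

### 2.1 Covariates, leverages and rerandomization

A completely randomized experiment (CRE) assigns $n_1$ of $n$ units to treatment and $n_0$ to control. Let $Z_i$ be the treatment indicator of unit $i$, and put
$$r_1=n_1/n,\qquad r_0=n_0/n,\qquad \rho=r_1r_0,\qquad z_i=(Z_i-r_1)/\sqrt\rho .$$
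The Mahalanobis distance is affinely invariant. We therefore take the $n\times K$ covariate matrix $X$, with rows $x_i^\top$, to have centered orthonormal columns. Write $|\cdot|$ for the Euclidean norm and $H=XX^\top$. The leverages are $h_i=|x_i|^2$, and their maximum is $h\ge K/n$. With $W=X^\top z$, the Mahalanobis distance is $M=(1-1/n)|W|^2$. Rerandomization (ReM) is the CRE conditioned on $M\le a$. We measure its stringency by
$$v=\min(1,a/K).$$

### 2.2 Potential outcomes and finite population quantities

The potential outcomes $Y_i(1)$ and $Y_i(0)$ are fixed numbers. Let $\tau_Y$ be the average causal effect and $\hat\tau_Y$ the difference in observed means. Let $y\neq0$ be the centered vector with entries $r_0Y_i(1)+r_1Y_i(0)$. Then
$$\hat\tau_Y-\tau_Y=\frac{y^\top z}{n\sqrt\rho},\qquad V_{\tau\tau}=\frac{|y|^2}{(n-1)\rho},\qquad R^2=\frac{|Hy|^2}{|y|^2}.$$
Here $V_{\tau\tau}$ is the variance of $\sqrt n\,\hat\tau_Y$ under the CRE, and $R^2$ is the squared multiple correlation between $\hat\tau_Y$ and $W$. All these quantities, including $K$ and $a$, may depend on $n$.

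**Condition 1.** As $n\to\infty$,

1. $\rho$ is bounded away from zero;
2. $h\to0$;
3. $\max_i (y-Hy)_i^2\big/\{|y-Hy|^2+v|Hy|^2\}\to0$.

Part 3 says that no single residual dominates. We assume no higher moments, and we do not require $R^2$ to converge or to stay below one.

### 2.3 The limit law

Let $G\sim\mathcal N(0,I_K)$, and let $L_{K,a}$ have the law of $G_1$ given $|G|^2\le a$. Let $\varepsilon_0\sim\mathcal N(0,1)$ be independent of both. Define
$$d_n=\sup_{x}\left|P\left\{\frac{\sqrt n(\hat\tau_Y-\tau_Y)}{\sqrt{V_{\tau\tau}}}\le x\ \Big|\ M\le a\right\}-P\left\{\sqrt{1-R^2}\,\varepsilon_0+R\,L_{K,a}\le x\right\}\right|.$$
The main theorem of Li, Ding and Rubin (2018) gives $d_n\to0$ for fixed $K$ and $a$. Their regularity condition, with nondegenerate limiting covariances, implies Condition 1.

## 3. Rerandomization with arbitrary group sizes

**Theorem 1.** Under Condition 1, suppose that $Kh\to0$, that $a/(Kh)\to\infty$, and that for some fixed $\epsilon>0$,
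$$a\ge(1+\epsilon)\,\frac{Kh\log K}{2\pi^2r_1r_0}.\tag{1}$$
Then $P(M\le a)/P(\chi^2_K\le a)\to1$ and $d_n\to0$.

Theorem 1 contains the result for fixed $K$ and $a$. When $h\asymp K/n$, it allows $K=o(\sqrt n)$ and thresholds of order $K^2\log K/n$. For example, with $K\asymp n^{0.4}$ the acceptance probability can be as small as $\exp(-cn^{0.4}\log n)$, and the chi-squared formula for it still has vanishing relative error.

Wang and Li (2022) use third moments where we use the maximum leverage, and they allow $r_1\to0$. Their result therefore still covers some populations that ours does not, such as those with a few extreme leverages.

## 4. Rerandomization with equal group sizes

### 4.1 Asymptotic sampling distribution

With equal groups the requirement $Kh\to0$ can be dropped.

**Theorem 2.** Under Condition 1, suppose that $n_1=n_0$ and
$$\frac{a}{K\min\{h\log(2K),\sqrt h\}}\to\infty.\tag{2}$$
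Then acceptable assignments exist for all large $n$, and $d_n\to0$.

Because $h\to0$, every threshold $a\ge cK$ satisfies (2). When $h\asymp K/n$, the only restriction on the number of covariates is $K=o(n)$.

### 4.2 Attaining the precision of regression adjustment

The variance of $L_{K,a}$ is at most $a/K$, so the two theorems have the following consequence.

**Corollary 1.** In the setting of Theorem 1 or Theorem 2, suppose that $a/K\to0$ and $\limsup R^2<1$. Then, under ReM,
$$\frac{\sqrt n(\hat\tau_Y-\tau_Y)}{\sqrt{V_{\tau\tau}(1-R^2)}}\ \xrightarrow{d}\ \mathcal N(0,1).$$

The choice $a=Kh^{1/3}$ meets the threshold requirements of the corollary in both settings. For equal groups and $h\asymp K/n$, the range in which ReM attains this precision thus grows from $K=o(\log n)$ to $K=o(n)$.

## 5. Sharpness of the conditions

### 5.1 Thresholds that are too small

**Proposition 1.** Let $n_1=n_0$ and $n=3Km$, where $m\to\infty$ is even. In each of the following cases there are populations satisfying Condition 1, with $h\sim1/m$, for which $\liminf d_n>0$.

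- (a) $K\to\infty$, $m\ge K^{c}$ for a fixed $c>0$, and $a=\gamma(2/\pi^2)(K/m)\log\min(K,m)$ for a fixed $\gamma\in(0,1)$.
- (b) $K=1$ and $a=\gamma/m$ for a fixed $\gamma>0$ such that $\sqrt\gamma$ is not an integer.

Taking $K/m\to0$ in (a) shows that the constant in (1) is optimal for equal groups. Part (a) also shows that (2) has the right order for $K\le n^{1-c}$. Part (b) shows that the hypothesis $a/(Kh)\to\infty$ is needed. In these examples each covariate imbalance lies near a lattice, and the $K$ small periodic effects add up in the direction of the outcome.

### 5.2 Unequal groups

**Proposition 2.** Fix a rational $r_1\in(0,1)$ with $r_1\ne1/2$, and fix $\gamma>0$. There are populations satisfying Condition 1, with $h=2K/n$ and $Kh\to\gamma$, such that $\liminf d_n>0$ for $a=\epsilon K$ and a small fixed $\epsilon>0$.

The hypothesis $Kh\to0$ in Theorem 1 therefore cannot be relaxed. The failure is a bias of the same order as the standard error. Lei and Ding (2021) found a comparable leverage bias for regression adjustment.

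### 5.3 Proportionally many covariates

**Proposition 3.** Fix an even $m$. There are populations satisfying parts 1 and 3 of Condition 1, with $n_1=n_0$, $h\to1/m$ and $K/n\to1/m$, such that $\liminf d_n>0$ for $a=K/2$.

Since $m$ is arbitrary, Theorem 2 does not extend to any positive ratio $K/n$.

## 6. Conclusions, Connections and Extensions

The limit law of Li, Ding and Rubin (2018) holds far below the acceptance probabilities that additive approximations can reach. Equal allocation matters in this regime: it raises the admissible number of covariates from $o(\sqrt n)$ to $o(n)$.

One gap remains. When $K=n^{1-o(1)}$ and $h\asymp K/n$, Proposition 1 suggests that the threshold has order $Kh\log(1/h)$, and we prove sufficiency only under (2). We also do not treat variance estimation, sampling algorithms, or bias correction for unequal groups.

The proofs combine several known ideas.

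- Fourier inversion for rare balanced configurations appears in Kuperberg, Lovett and Peled (2017) and Hoberg and Rothvoss (2019).
- Our use of the Brascamp–Lieb inequality follows Ball (1989).
- The Bochner identity in Lemma 4 is of the type introduced by Boudou et al. (2006). Wang (2026) gives a related two-spin estimate, and Guo, Spielman and Zhang (2026) use an Ising model for subgaussian vector balancing.
- Decomposing an Ising model into product measures follows Bauerschmidt and Bodineau (2019).
- The covering in Lemma 4 is the perceptron algorithm, and the use of two independent assignments is a form of Weyl differencing.

## Appendix

### A.1 Conventions and cited results

Constants $c,C>0$ do not depend on $n$. We pass to subsequences freely. A random vector $V$ is *subgaussian* if $Ee^{w^\top V}\le2e^{C|w|^2}$ for all $w$. Put $\psi(u)=e^u1(u\le0)$. Besides classical limit theorems, we use the following results.

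**(F1)** (Graham and Vaaler 1981.) For each $s_0>0$ there are continuous integrable functions $\psi_-\le\psi\le\psi_+$ whose Fourier transforms are supported in $[-s_0,s_0]$, with $\psi_+-\psi_-\le1$ and $\int(\psi_+-\psi_-)=2\pi/s_0$.

**(F2)** (Brascamp–Lieb; Ball 1989.) If unit vectors $\theta_i$ and weights $\eta_i>0$ satisfy $\sum\eta_i\theta_i\theta_i^\top=I$, then $\int\prod f_i(\theta_i^\top g)^{\eta_i}dg\le\prod(\int f_i)^{\eta_i}$ for all $f_i\ge0$.

**(F3)** (Prékopa–Leindler.) If nonnegative functions satisfy $F(\frac{x+y}2)^2\ge f_1(x)f_2(y)$ for all $x,y$, then $(\int F)^2\ge\int f_1\int f_2$.

**(F4)** (Ledoux 2001.) Under a density $e^{-\Phi}$ on a convex set with $\nabla^2\Phi\succeq I$, every $L$-Lipschitz $f$ satisfies $Ee^{f-Ef}\le e^{L^2/2}$.

**(F5)** (Talagrand's comparison theorem; Vershynin 2018, Section 8.6.) Let $V$ be subgaussian, and let $\|\cdot\|_*\le L|\cdot|$ be a seminorm. Then $\|V\|_*\le C(E\|G\|_*+Lt)$ with probability at least $1-2e^{-t^2}$, where $G$ is standard Gaussian.

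**(F6)** (Marcus, Spielman and Srivastava 2015, Corollary 1.5.) If $\sum\alpha_k\alpha_k^\top\preceq\Lambda I$ and $|\alpha_k|^2\le\delta$, then for each $r$ the indices can be split into $r$ parts $S$, each with $\|\sum_{k\in S}\alpha_k\alpha_k^\top\|\le(\sqrt{\Lambda/r}+\sqrt\delta)^2$.

**(F7)** (Chatterjee 2007, Proposition 1.1.) If $c_{ij}\in[0,1]$, $\pi$ is a uniform permutation and $S=\sum c_{i\pi(i)}$, then $P(|S-ES|\ge t)\le2\exp\{-t^2/(4ES+2t)\}$.

### A.2 Reduction to a Fourier estimate

Replacing $a$ by $an/(n-1)$ multiplies $P(\chi_K^2\le a)$ by at most $(1-1/n)^{-K/2}\to1$. We may therefore take the acceptance event to be $|W|^2\le a$. Write
$$y\big/\{|y-Hy|^2+v|Hy|^2\}^{1/2}=e+Xb/\sqrt v,\qquad T=e^\top z+b^\top W/\sqrt v,$$
where $e$ is centered, $X^\top e=0$, $|e|^2+|b|^2=1$ and $\|e\|_\infty\to0$.

We must compare the conditional law of $T$ with the law of $|e|\varepsilon_0+|b|L_{K,a}/\sqrt v$. The variable $L_{K,a}$ is a truncated $\chi_K$ variable times an independent coordinate of a uniform point on the sphere. Hence the target law converges along subsequences to a continuous law, which is $\mathcal N(0,1)$ if $K\to\infty$. It suffices to compare characteristic functions.

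Let $z^{ij}$ be $z$ with entries $i$ and $j$ exchanged. Under the CRE, $\operatorname{Var}f\le(C/n)\sum_{i<j}E\{f(z^{ij})-f(z)\}^2$ (Diaconis and Shahshahani 1987). This gives $\operatorname{Var}|W|^2\le C(E|W|^2+\sum h_i^2)\le CK$. If $(a-K)/\sqrt K\to\infty$, acceptance therefore has probability tending to one, and both theorems follow from Hájek's (1960) central limit theorem. From now on, $a\le K+C\sqrt K$.

For $\lambda\ge K^{-1/2}$ put
$$D=\lambda(|W|^2-a)/2,\qquad \kappa=\sqrt K\lambda/(1+\lambda)\in[1/2,\sqrt K].$$
Then
$$1(|W|^2\le a)=e^{\lambda a/2}\,e^{-\lambda|W|^2/2}\,\psi(D).$$

**Lemma 1.** Let $E_n$ denote integration against a finite measure, and let $(D^*,T^*)$ be random vectors. Suppose that

1. $\kappa E\psi(D^*)\ge c$, and $\kappa Ef(D^*)\le C(\int f)^{1/2}$ whenever $0\le f\le1$ and $\int f\le1$;
2. $\kappa\int_{-s_0}^{s_0}|E_ne^{\mathrm i(sD+tT)}-Ee^{\mathrm i(sD^*+tT^*)}|\,ds\to0$ for all fixed $s_0$ and $t$.

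Then $E_n\{\psi(D)e^{\mathrm itT}\}=E\{\psi(D^*)e^{\mathrm itT^*}\}+o\{E\psi(D^*)\}$ for every $t$.

*Proof.* Take $\psi_\pm$ from (F1). By Fourier inversion and hypothesis 2, the two integrals of $\psi_+e^{\mathrm itT}$ differ by $o(1/\kappa)$, and so do the two integrals of $\psi_+-\psi_-$. By hypothesis 1, the latter are at most $\{Cs_0^{-1/2}+o(1)\}/\kappa$. They bound the error made in replacing $\psi$ by $\psi_+$. Now let $s_0\to\infty$. ∎

### A.3 Proof of Theorem 1

Let $\varphi$ be the characteristic function of a standardized Bernoulli($r_1$) variable. It satisfies
$$|\varphi(u)|\le\exp[-\rho\{1-\cos(u/\sqrt\rho)\}].$$
Put $\mathcal I=[-\pi\sqrt{n\rho},\pi\sqrt{n\rho}]$ and $\eta=h+1/n\le h(1+1/K)$. We need one lemma for large frequencies and one for small frequencies.

**Lemma 2.** Fix $\epsilon_1\in(0,1/2)$. Let $\ell>0$ satisfy $\eta(1+\ell)\le1$, and let $\xi\in\mathbb R^n$ satisfy $|\xi|^2\le C(1+\ell)$. For $B>0$,
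$$\int_{\mathcal I}\int_{|g|^2>B}\prod_i\Big|\varphi\Big(\frac{g_0}{\sqrt n}+x_i^\top g+\xi_i\Big)\Big|e^{-|g|^2/2\ell}\,dg\,dg_0\le C\Big(\frac{2\pi\ell}{1+\ell}\Big)^{K/2}\exp\Big(-\frac{\epsilon_1B}{4\ell}+\frac{CK}{1+\ell}+\mathcal R\Big),$$
where $\mathcal R=CK\exp[-2\pi^2\rho(1-\epsilon_1)/\{\eta(\ell+C)\}]$.

*Proof.* Put $\ell_1=\ell/(1-\epsilon_1/2)$, $\ell_2=\ell/(1-\epsilon_1)$ and $\tilde x_i=(n^{-1/2},x_i)$. Extract the factor $e^{-\epsilon_1B/4\ell}$ and extend the inner integral to $\mathbb R^K$. The integrand is periodic in $g_0$, so what remains equals
$$(2\pi\ell_1)^{-1/2}\int_{\mathcal I}\int_{\mathbb R^{K+1}}\prod_i|\varphi(u_i)|\,e^{-|\tilde g|^2/2\ell_1}\,d\tilde g\,d\gamma,\qquad u_i=\gamma/\sqrt n+\tilde x_i^\top\tilde g+\xi_i .$$
The triangle inequality gives $|\gamma|\le\{\sum\operatorname{dist}(u_i,2\pi\sqrt\rho\,\mathbb Z)^2\}^{1/2}+|\tilde g|+|\xi|$. With $\theta=1/(2+2\ell)$, it follows that
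$$\prod_i|\varphi(u_i)|^\theta\, e^{-\epsilon_1|\tilde g|^2/4\ell}\le Ce^{-c\gamma^2/(1+\ell)} .$$
The right side integrates over $\gamma$ to at most $C\sqrt{1+\ell}$.

Apply (F2) to the remaining factors, with weights $\eta_i=|\tilde x_i|^2$, which sum to $K+1$. The integral over $\tilde g$ is at most $\prod J_i^{\eta_i}$, where
$$J_i=\sup_{w_0}\int p_i(w+w_0)e^{-w^2/2\ell_2}dw,\qquad p_i(w)=\exp\Big[-\frac{(1-\theta)\rho}{\eta_i}\big\{1-\cos\big(w\sqrt{\eta_i/\rho}\big)\big\}\Big].$$
It is enough to show that
$$J_i\le\{2\pi\ell/(1+\ell)\}^{1/2}\exp\{C/(1+\ell)+\mathcal R/K\}.$$
For $\ell\le1$ this follows from $p_i\le1$.

Let $\ell>1$. The function $p_i$ has nonnegative Fourier coefficients, so the supremum is attained at $w_0=0$. Its period is $P_i=2\pi\sqrt{\rho/\eta_i}$. By Laplace's method, the central period contributes at most $\{2\pi/(1-\theta)\}^{1/2}(1+C\eta_i)$. On the $j$th period, $p_i(w)\le e^{-c(w-jP_i)^2}$, so that period contributes at most $C\exp\{-j^2P_i^2/(2\ell_2+C)\}$. Summing over $j\ne0$ and using $\eta_i\le\eta\le1/(1+\ell)$ proves the bound. ∎

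**Lemma 3.** Suppose $Kh\to0$, $B\ge1$, $Bh\to0$, $|\xi|\le C$ and $\|\xi\|_\infty\to0$. Let $\omega\in\mathbb C$ with $|\omega|\le1$, and let $(G_0,G)$ be standard Gaussian. Put
$$u_i=G_0/\sqrt n+\omega x_i^\top G+\xi_i,\qquad \mathcal E=\{G_0^2\le B,\ |\omega G|^2\le B\},\qquad N=\sum_i\{\log\varphi(u_i)+u_i^2/2\}.$$
Then $E(|e^N-1|^2;\mathcal E)\to0$.

*Proof.* On $\mathcal E$ we have $\max|u_i|\to0$. Hence $|N|\le C(|S_3|+S_4)$, where $S_3=\sum u_i^3$ and $S_4=\sum|u_i|^4$. Moreover,
$$ES_4\le C(Kh+\|\xi\|_\infty^2),\qquad |ES_3|\le C(\|\xi\|_\infty+\sqrt{Kh}),\qquad |\nabla S_3|\le3\sqrt{S_4}.$$
By the Gaussian Poincaré inequality, $N1_{\mathcal E}\to0$ in probability.

It remains to prove uniform integrability. Fix a small $\delta>0$ and let $t\ge1$. The function $S_4^{1/4}$ is $(2h)^{1/4}$-Lipschitz, so for large $n$,
$$P(S_4>\delta t)\le\exp(-c\sqrt{\delta t/h}).$$
On $\mathcal E$ we have $S_4\le o(1)+CB^2h$, so only $\delta t\le CB^2h$ matters. Therefore $P(S_4>\delta t,\mathcal E)\le\exp\{-c\delta t/(Bh)\}$.

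On the convex set $\{S_4\le\delta t\}$, the real and imaginary parts of $S_3$ are $3\sqrt{\delta t}$-Lipschitz. Their Lipschitz extensions have medians $o(1)$. Gaussian concentration gives $P(|S_3|>t,\ S_4\le\delta t)\le Ce^{-ct/\delta}$. For small $\delta$, these two bounds show that $E(e^{4|N|};\mathcal E)$ is bounded. ∎

**Proof of Theorem 1.** Take $\lambda=\max(K/a-1,K^{-1/2})$. Then
$$1\le(1+\lambda)v\le2,\qquad K\le(1+\lambda)a\le K+C\sqrt K,\qquad \lambda h\to0.$$
Let $E_n$ be integration against $(1+\lambda)^{K/2}e^{-\lambda|W|^2/2}dP$. Define $(D^*,T^*)$ in the same way, with $(W,e^\top z)$ replaced by $(G,|e|\varepsilon_0)$. The Gaussian version is a probability measure, under which
$$D^*\sim\kappa\{\chi_K^2-(1+\lambda)a\}/(2\sqrt K).$$
Hypothesis 1 of Lemma 1 follows from the form of the chi-squared density. The square root in that hypothesis accommodates $K=1$. Both conclusions of the theorem will follow from hypothesis 2.

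For $|s|\le s_0$ put $\zeta=\lambda(1-\mathrm is)$ and $\ell=1/\operatorname{Re}(1/\zeta)=\lambda(1+s^2)$. Let $\Psi=E\exp(-\zeta|W|^2/2+\mathrm itT)$, and let $\Psi^*$ be its Gaussian counterpart, so that $|\Psi^*|\le|1+\zeta|^{-K/2}$. We must show
$$\kappa(1+\lambda)^{K/2}\int_{-s_0}^{s_0}|\Psi-\Psi^*|\,ds\to0.\tag{3}$$

*Step 1: Fourier representation.* The CRE is independent Bernoulli assignment conditioned on its total. By Fourier inversion and Stirling's formula,
$$\Psi=\frac{1+o(1)}{\sqrt{2\pi}\,(2\pi\zeta)^{K/2}}\int_{\mathcal I}\int_{\mathbb R^K}\prod_i\varphi(u_i)\,e^{-|g|^2/2\zeta}\,dg\,dg_0,\qquad u=\frac{g_0\mathbf 1}{\sqrt n}+Xg+t\Big(e+\frac{Xb}{\sqrt v}\Big).$$
The same formula gives $\Psi^*$ exactly if $\varphi(u_i)$ is replaced by $e^{-u_i^2/2}$ and $\mathcal I$ by $\mathbb R$.

Substitute $g=w-\beta$, where $\beta=t\lambda b/\{(1+\lambda)\sqrt v\}$. Then $u=g_0\mathbf 1/\sqrt n+Xw+\xi$, with $|\xi|\le C$ and $\|\xi\|_\infty\to0$. The Gaussian integrand becomes
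$$F=\exp\{-g_0^2/2-(1+1/\zeta)w^\top w/2+p^\top w+q\},$$
where $p=\beta/\zeta-X^\top\xi$ and $q$ are bounded. Take $B=\{(K+\lambda)/h\}^{1/2}$. Then $Bh\to0$, $B/(K+\lambda)\to\infty$ and $|\beta|^2=o(B)$.

*Step 2: the outer region.* If $|w|^2>B$, then $|g|^2>B/2$ and Lemma 2 applies. If $|w|^2\le B<g_0^2$, then $|u_i|\le\pi\sqrt\rho+o(1)$, so $\prod|\varphi(u_i)|\le Ce^{-c(g_0^2+|w|^2)}$. This part of the integral is at most
$$C^Ke^{-cB}\{\ell/(1+\ell)\}^{K/2}.\tag{4}$$
The same bound holds for the Gaussian integral over the whole outer region.

*Step 3: the inner region.* On $\{g_0^2\le B,\ |w|^2\le B\}$ the two integrands differ by $(e^N-1)F$, which is entire in $w$. Let $\omega^2=\zeta/(1+\zeta)$. Use polar coordinates for $w$. By Cauchy's theorem, replace the radial segment $[0,\sqrt B]$ by the segment from $0$ to $\sqrt B\,\omega/|\omega|$, followed by the circular arc back to $\sqrt B$.

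On the arc, $\operatorname{Re}\{(1+1/\zeta)w^\top w\}\ge B(1+1/\ell)$, while $|N|+|p^\top w|=o(B)$. The arc therefore contributes at most (4). On the new segment, put $w=\omega G$. By Lemma 3 and the Cauchy–Schwarz inequality, the segment contributes $o(1)|1+\zeta|^{-K/2}$ to $\Psi-\Psi^*$.

*Step 4: integration over $s$.* Put
$$\Gamma=|\zeta|^{-K/2}\{\ell/(1+\ell)\}^{K/2}=(|\zeta|+\lambda/|\zeta|)^{-K/2}.$$
Since $B/K\to\infty$, the preceding steps give, uniformly in $s$,
$$|\Psi-\Psi^*|\le o(1)|1+\zeta|^{-K/2}+C\,\Gamma\,\{e^{-cB}+e^{-cB/\lambda+\mathcal R}\}.$$
The first term is negligible in (3), because $|1+\zeta|^2=(1+\lambda)^2(1+\kappa^2s^2/K)$. If $\lambda<3$, so is the second, because $\Gamma\le C^K(1+\lambda)^{-K/2}$ and $\mathcal R\le CK$.

Let $\lambda\ge3$. The weighted arithmetic–geometric mean inequality gives $\Gamma\le(1+\lambda)^{-K/2}(1+s^2)^{-K/8}$. We have $\mathcal R=o(K)$ uniformly in $s$. We claim that $\mathcal R\to0$ for $s^2\le\epsilon_1$, if $\epsilon_1$ is small.

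- If $K$ is bounded, this is immediate.
- If $\lambda$ is bounded, then $\mathcal R\le CKe^{-c/h}\to0$.
- Otherwise $\eta(\ell+C)\le(1+2\epsilon_1)Kh/a$, and (1) gives $\mathcal R\le CK^{1-(1+\epsilon)(1-\epsilon_1)/(1+2\epsilon_1)}\to0$.

Thus $e^{\mathcal R}\le C(1+s^2)^{K/16}$ for all $|s|\le s_0$. The second term contributes at most
$$o(1)\sqrt K\int_{-s_0}^{s_0}(1+s^2)^{-K/16}ds=o(1)$$
to (3). ∎

### A.4 A lemma on Ising models

Let $A$ be an $m\times K$ matrix with rows $\alpha_k^\top$. Put $J=AA^\top$ and $\delta=\max|\alpha_k|^2$, and let $\Lambda\ge\max(1,\|J\|)$. Let $\sigma\in\{\pm1\}^m$ have law $\nu(\sigma)\propto e^{-\sigma^\top J\sigma/2}$. Define
$$Q(\xi)=\xi^\top(I+J)^{-1}\xi=\min_w\{|\xi-Aw|^2+|w|^2\}.$$

**Lemma 4.** Consider a sequence of such models satisfying either

- (A) $\sum_k\exp(-c/|\alpha_k|^2)\to0$ for every $c>0$, or
- (B) $\delta\Lambda\to0$.

Then the following statements hold.

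1. Eventually, $Ee^{\xi^\top\sigma}\le2e^{Q(\xi)}$ for all $\xi\in\mathbb R^m$.
2. If $\xi=\xi_0+Aw$, with $|\xi_0|+|w|\le C$ and $\|\xi_0\|_\infty\to0$, then $Ee^{\mathrm i\xi^\top\sigma}-e^{-Q(\xi)/2}\to0$.
3. Eventually, $|Ee^{\mathrm i\xi^\top\sigma}|\le C\exp(-c\sum_k\sin^2\xi_k/\Lambda)$ for all $\xi\in\mathbb R^m$.

*Proof of parts 1 and 2 under (A).* Write $E_0$ for expectation under uniform signs, and $\phi$ for the standard Gaussian density on $\mathbb R^K$. For $\xi\in\mathbb C^m$,
$$E_0e^{-\sigma^\top J\sigma/2+\mathrm i\xi^\top\sigma}=\int f_\xi,\qquad f_\xi(g)=\phi(g)\prod_k\cos(\alpha_k^\top g+\xi_k).$$
Fix $\epsilon\in(0,1/4)$. Put $\mathcal B_\epsilon=\{g:\max_k|\alpha_k^\top g|\le\epsilon\}$ and $I_\epsilon=\int_{\mathcal B_\epsilon}f_0$. For real $|p|\le\pi/4$ and complex $q$,
$$|\cos(q+p)\cos(q-p)|\le\cos^2p\,(|\cos q|^2+|\sin q|^2)\le\cos^2p\;e^{2(\operatorname{Im}q)^2}.$$
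Let $\mathcal C$ be a convex subset of a translate of $\mathcal B_\epsilon$. For $g_1,g_2\in\mathcal C$, the half-difference lies in $\mathcal B_\epsilon$ and the midpoint lies in $\mathcal C$. Applying (F3) to $|f_\xi|1_{\mathcal C}$ and its reflection gives
$$\int_{\mathcal C}|f_\xi|\le I_\epsilon\exp\Big(|\operatorname{Im}\xi|^2-\inf_{g\in\mathcal C}|g|^2/2\Big).\tag{5}$$

We cover the complement of $\mathcal B_\epsilon$ by such sets. Start from any $g\notin\mathcal B_\epsilon$. While $\pm\alpha_k^\top g>\epsilon$ for some $k$ and some sign, replace $g$ by $g\mp\epsilon\alpha_k/|\alpha_k|^2$. Each step decreases $|g|^2$ by at least $\epsilon^2/|\alpha_k|^2$, so the process ends in $\mathcal B_\epsilon$.

Fix a word of signed indices $k_1,\dots,k_j$. The starting points for which this word is a valid complete run form a convex subset of a translate of $\mathcal B_\epsilon$. On this set, $|g|^2\ge\sum_l\epsilon^2/|\alpha_{k_l}|^2$. Summing (5) over words yields
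$$\int_{\mathcal B_\epsilon^c}|f_\xi|\le I_\epsilon e^{|\operatorname{Im}\xi|^2}\sum_{j\ge1}\Big(2\sum_ke^{-\epsilon^2/2|\alpha_k|^2}\Big)^j=o(1)\,I_\epsilon e^{|\operatorname{Im}\xi|^2}.\tag{6}$$
In particular, $\int f_0=(1+o(1))I_\epsilon$.

For real $\xi=\xi_0+Aw$, completing the square gives
$$E_0e^{-\sigma^\top J\sigma/2+\xi^\top\sigma}=e^{|w|^2/2}\int e^{-\mathrm iw^\top g}f_{-\mathrm i\xi_0}(g)\,dg .$$
Part 1 follows from (5) with $\mathcal C=\mathcal B_\epsilon$ and from (6), by minimizing over $w$.

For part 2, put $\beta=(I+J)^{-1}\xi$ and $\bar w=A^\top\beta$. Then $\xi=\beta+A\bar w$ and $Q(\xi)=|\beta|^2+|\bar w|^2\le C$. Also $\|\beta\|_\infty\le\|\xi_0\|_\infty+\sqrt\delta\,|w-\bar w|\to0$.

Since $\|A\bar w\|_\infty\to0$, estimate (6) with $\epsilon/2$ lets us restrict $\int f_\xi(g-\bar w)dg$ to $g\in\mathcal B_\epsilon$, at a cost of $o(I_\epsilon)$. On $\mathcal B_\epsilon$, Taylor's formula gives
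$$f_\xi(g-\bar w)=f_0(g)\exp\{-Q(\xi)/2-N(g)+O(\epsilon^2)\},\qquad N(g)=\sum_k\beta_k\{\tan(\alpha_k^\top g)-\alpha_k^\top g\}.$$
The density $f_0/I_\epsilon$ on $\mathcal B_\epsilon$ is even, and $-\nabla^2\log f_0\succeq I+A^\top A$. The function $N$ is odd, and $|(I+A^\top A)^{-1/2}\nabla N|\le C\epsilon^2$. By Jensen's inequality and (F4), the mean of $e^{-N}$ under this density lies in $[1,e^{C\epsilon^4}]$. Letting $\epsilon\to0$ proves part 2.

*Proof of parts 1 and 2 under (B).* For now, allow $\nu$ to include an arbitrary linear term in its exponent. Let $\sigma^k$ be $\sigma$ with coordinate $k$ flipped. Put
$$c_k=\{\nu(\sigma^k)/\nu(\sigma)\}^{1/2},\qquad \nabla_kf=f(\sigma^k)-f(\sigma),\qquad \mathcal Lf=\sum_kc_k\nabla_kf,\qquad g_k=\sigma_kc_k\nabla_kf.$$
The generator $\mathcal L$ is reversible and irreducible.

For $k\ne l$ we have $\nu c_kc_l=R_{kl}e^{J_{kl}\sigma_k\sigma_l}$, where $R_{kl}>0$ does not depend on $(\sigma_k,\sigma_l)$. Therefore
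$$E(c_kc_l\nabla_kf\,\nabla_lf)=\tanh(J_{kl})\,E(g_kg_l)+\tfrac14\operatorname{sech}(J_{kl})\sum_\sigma R_{kl}(\nabla_k\nabla_lf)^2 .$$
Let $\tilde J$ have zero diagonal and off-diagonal entries $\tanh J_{kl}$. Summing over $k$ and $l$ gives
$$E(\mathcal Lf)^2\ge E\{g^\top(I+\tilde J)g\},\quad\text{with equality for linear }f.\tag{7}$$
Moreover, $\|\tilde J-J\|\le\delta+\max_k\sum_l|J_{kl}|^3\le\delta+\delta^2\Lambda\to0$.

Let $\Xi=\xi^\top\sigma$, and solve $-\mathcal Lf=\Xi-E\Xi$. By reversibility, the Cauchy–Schwarz inequality and (7),
$$\operatorname{Var}\Xi=-E(\xi^\top g)\le\{(1+o(1))\,Q(\xi)\operatorname{Var}\Xi\}^{1/2}.$$
Thus $\operatorname{Var}\Xi\le(1+o(1))Q(\xi)$, uniformly over linear terms. This bounds the second derivative of the cumulant generating function of $\Xi$. Since $E\Xi=0$ in the original model, part 1 follows.

Return to the original model. Here $c_k=\exp\{\sigma_k(J\sigma)_k-J_{kk}\}$. Part 1 and the inequality $Q(J\theta)\le\theta^\top J\theta$ give $E(c_k-1)^2\le C\delta$. Let $\xi$ be as in part 2, and put $\beta=(I+J)^{-1}\xi$ and $S=\sum_k\beta_k\sigma_kc_k=-\mathcal L(\beta^\top\sigma)/2$. The equality case of (7) gives
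$$ES^2=Q(\xi)+O(\sqrt{\delta\Lambda})+o(1).$$
Reversibility gives $E(\sigma_kc_kF)=-E(\sigma_kc_k\nabla_kF)/2$ for every $F$. Take $F=\Xi$ and use $|\xi|\le C\sqrt\Lambda$. This gives $E(S\,\Xi)=Q(\xi)+o(1)$, and hence $E(S-\Xi)^2\to0$.

Next take $F=e^{\mathrm it\Xi}$ with $|t|\le1$. Then
$$E(SF)=\mathrm itQ(\xi)EF+O\Big(\sqrt{\delta\Lambda}+\sum_k|\beta_k|\xi_k^2\Big).$$
The last sum is at most $C(\|\xi_0\|_\infty+\sqrt{\delta\Lambda})$. Hence $\frac d{dt}EF=-tQ(\xi)EF+o(1)$ uniformly in $t$, which proves part 2.

*Proof of part 3.* Put $w_k=\sin^2\xi_k$. By (F6) with $r=\lceil\Lambda\rceil$, there is a set $S$ with $\|J_{SS}\|\le4$ and $N=\sum_{k\in S}w_k\ge\sum_kw_k/(2\Lambda)$. Let $\Sigma=5I-J_{SS}$, and let $\Gamma=\Sigma\sigma_S+\mathcal N(0,\Sigma)$, with independent noise.

Given $\Gamma$ and $\sigma_{S^c}$, the quadratic terms in $\sigma_S$ cancel. The spins in $S$ are then independent, with means $\tanh(5\sigma_k+f_k)$, where $f$ is $-(J\sigma)_S$ plus the noise. Consequently,
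$$|Ee^{\mathrm i\xi^\top\sigma}|\le E\exp\Big\{-\tfrac12\sum_{k\in S}w_k\operatorname{sech}^2(5\sigma_k+f_k)\Big\}.$$
By part 1 and $\|J_{SS}\|\le4$, the vector $f$ is subgaussian. By (F5), $\sum_Sw_kf_k^2\le CN$ with probability at least $1-2e^{-N}$. On that event, indices carrying at least half of the weight $N$ have $|f_k|\le C$. Part 3 follows. ∎

### A.5 Proof of Theorem 2

If $Kh\to0$, then (2) implies the hypotheses of Theorem 1. We therefore assume $Kh\ge c$. Then $K\to\infty$, and either $h\log K=o(v)$ or $\sqrt h=o(v)$. Now $z_i=\pm1$.

Throughout, $0\le\lambda\le C/v$, so that $(1+\lambda)h\to0$. We write $E_\lambda$ for expectation under the CRE reweighted by $e^{-\lambda|W|^2/2}$. Estimates proved for arbitrary sequences $\lambda$ hold uniformly over this range.

For disjoint pairs $i_k<j_k$, define the matrix $\Delta$ by $(\Delta\theta)_k=\theta_{i_k}-\theta_{j_k}$. Then $\|\Delta\|^2\le2$. The matrix $A=\sqrt\lambda\,\Delta X$ has $\delta\le4\lambda h$, and we may take $\Lambda=2(1+\lambda)$.

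If $\sqrt h=o(v)$, this matrix satisfies (B). If $h\log K=o(v)$, it satisfies (A), because
$$\sum_ie^{-cv/h_i}\le(K/h)e^{-cv/h}\le CK^2e^{-cv/h}\to0 .$$
Both statements are uniform over pairings. In addition,
$$Q(\Delta\theta)\le2|\theta|^2,\qquad Q(\Delta Xw)\le C|w|^2/(1+\lambda).\tag{8}$$

**Lemma 5.** Let $S$ be a set of units of even size. Let $z_S$ be a sign vector with sum zero, drawn with probability proportional to $\exp(-\lambda|X_S^\top z_S|^2/2)$. Then $z_S$ and $\sqrt{1+\lambda}\,X_S^\top z_S$ are subgaussian.

*Proof.* Match the positive and negative coordinates uniformly at random. Given the unordered pairs, the signs $\sigma_k=z_{i_k}$ follow the model of Lemma 4 with $A=\sqrt\lambda\,\Delta X$. Apply part 1 of that lemma and (8). ∎

Now let $z$ and $z'$ be independent under $E_\lambda$, with imbalances $W$ and $W'$. Put
$$P_\pm=\{i:z_i=\pm1,\ z_i'=\mp1\},\qquad P=P_+\cup P_-,\qquad U=(W+W')/2,\qquad V=\sqrt{1+\lambda}\,U.$$
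The sets $P_+$ and $P_-$ have a common size $m$. Match them by a uniform random bijection $\pi$. Let $\Delta$ correspond to these pairs, and put $\sigma_k=z_{i_k}$. Then $z-z'=2\Delta^\top\sigma$, and
$$|W|^2+|W'|^2=2|U|^2+2|X^\top\Delta^\top\sigma|^2,\qquad |W|^2-|W'|^2=4U^\top X^\top\Delta^\top\sigma .$$

Let $\mathcal F$ be generated by the unordered pairs and by $z_{P^c}$. Given $\mathcal F$, the vector $U$ is fixed, and $\sigma$ follows the model of Lemma 4 with $A=\sqrt{2\lambda}\,\Delta X$. For real $s$ and $\theta\in\mathbb R^n$,
$$\big|E_\lambda e^{\mathrm i(s|W|^2+\theta^\top z)}\big|^2=E\,E(e^{\mathrm i\xi^\top\sigma}\mid\mathcal F),\qquad \xi=\Delta(4sXU+2\theta).\tag{9}$$
Given $P$, the vector $V$ is subgaussian, by Lemma 5 with $S=P^c$ and $2\lambda$ in place of $\lambda$.

The indicator of $P_\pm$ is $(1\pm z_i)(1\mp z_i')/4$. By Lemma 5 and (F5), conditioning on $z$ where needed, the following bounds hold with probability at least $1-Ce^{-cK}$:
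$$m\ge n/5,\qquad \Big|\sum_{i\in P_\pm}x_i\Big|\le C\sqrt K,\qquad (1+\lambda)(|W|^2+|W'|^2)\le CK.\tag{10}$$

In the next two lemmas, $e$ is as in Section A.2 or is zero, and $|b|\le C$. We put
$$T_\lambda=e^\top z+\sqrt{1+\lambda}\,b^\top W,\qquad \mathcal M=(1+\lambda)(|W|^2-E_\lambda|W|^2)/\sqrt{2K}.$$

**Lemma 6.** We have $E_\lambda|W|^2\sim K/(1+\lambda)$ and $\operatorname{Var}_\lambda|W|^2\le CK/(1+\lambda)^2$. If $|e|^2+|b|^2\to1$, then $(\mathcal M,T_\lambda)\xrightarrow{d}\mathcal N(0,I_2)$ under $E_\lambda$.

*Proof.* By Lemma 4(1), (8) and Lemma 5,
$$\operatorname{Var}_\lambda|W|^2=8E(U^\top X^\top\Delta^\top\sigma)^2\le CE|U|^2/(1+\lambda)\le CK/(1+\lambda)^2.$$

Put $\Omega=\Delta^\top\Delta-I/2$. For any vectors $\vartheta$ and $\theta$,
$$\vartheta^\top\Omega\theta=-\tfrac12\sum_iz_iz_i'\vartheta_i\theta_i-\sum_{i\in P_+}\big(\vartheta_i\theta_{\pi(i)}+\theta_i\vartheta_{\pi(i)}\big).$$
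Suppose that $\theta$ depends on only one of $z$ and $z'$, and let $\vartheta$ run over the columns of $X$. The resulting vector in $\mathbb R^K$ has three parts.

- The first sum has conditional second moment at most $C\sum h_i\theta_i^2$, by Lemma 5.
- Given $(z,z')$, the second sum has total variance at most $4K|\theta|^2/(m-1)$, by the variance formula for permutation sums.
- On (10), the conditional mean of the second sum has norm at most $C|\theta|\sqrt{K/m}$.

Hence $|X^\top\Omega\theta|=O_p(\sqrt h)\,|\theta|$. The same decomposition gives $e^\top\Omega e=O_p(\|e\|_\infty+n^{-1/2})$, because $\sum_{P_\pm}e_i=O_p(1)$.

Apply (9) to the characteristic function of $(\mathcal M,T_\lambda)$ at a fixed point $(s,t)$. The corresponding vector is
$$\xi=\Delta\bar\theta+A\sqrt{\lambda/2}\,X^\top\bar\theta,\qquad \bar\theta=2te+\frac{Xw}{\sqrt{1+\lambda}},\qquad w=\frac{4sV}{\sqrt{2K}}+2tb .$$
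Since $|w|=O_p(1)$, the hypotheses of Lemma 4(2) hold in probability.

The vector $\bar\theta$ is a sum of terms of norm $O_p(1)$, each depending on at most one of $z$ and $z'$. Therefore $\bar\theta^\top\Omega\bar\theta=o_p(1)$, and
$$\varrho:=\sqrt{2\lambda}\,X^\top\Omega\bar\theta=O_p(\sqrt{\lambda h})=o_p(1).$$
We have $A^\top\Delta\bar\theta=\sqrt{\lambda/2}\,X^\top\bar\theta+\varrho$, so $\xi=(I+J)\Delta\bar\theta-A\varrho$. Because $\sqrt Q$ is a norm and $Q(A\varrho)\le|\varrho|^2$,
$$Q(\xi)=|\Delta\bar\theta|^2+|A^\top\Delta\bar\theta|^2+o_p(1)=2t^2|e|^2+|w|^2/2+o_p(1).$$
It follows that
$$\big|E_\lambda e^{\mathrm i(s\mathcal M+tT_\lambda)}\big|^2=E\exp(-t^2|e|^2-|w|^2/4)+o(1).\tag{11}$$

First take $s=0$, $e=0$ and $|b|=1$. Then (11) says that $\sqrt{1+\lambda}\,b^\top(W-W')\xrightarrow{d}\mathcal N(0,2)$. We have $E_\lambda W=0$ by symmetry, and Lemma 5 gives uniform integrability. Hence $(1+\lambda)E_\lambda(b^\top W)^2\to1$, uniformly over unit vectors $b$. Summing over a basis proves the formula for $E_\lambda|W|^2$.

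Next, $(1+\lambda)W^\top W'=O_p(\sqrt K)$, so $|V|^2=K/2+o_p(K)$. Also $b^\top V=O_p(1)$. If $|e|^2+|b|^2\to1$, the right side of (11) therefore tends to $e^{-s^2-t^2}$.

The vector $(\mathcal M,T_\lambda)$ has mean zero and bounded variance. For any subsequential limit, the difference of two independent copies is $\mathcal N(0,2I_2)$. By Cramér's decomposition theorem, every linear combination of the limit is Gaussian. The limit is thus $\mathcal N(0,I_2)$. ∎

**Lemma 7.** For fixed $s_0\ge1$ and $t$, and all $|s|\le s_0$,
$$\big|E_\lambda e^{\mathrm i(s\lambda|W|^2/2+tT_\lambda)}\big|\le Ce^{-c\kappa^2s^2}+Ce^{-cK}.$$

*Proof.* Put $p=XV$ and $\beta=1/(4s_0\sqrt{1+\lambda})$. In addition to (10), each of the following statements holds with probability at least $1-Ce^{-cK}$.

(a) $|V|^2\ge K/3$. Integrating the formula for the mean in Lemma 6 gives
$$\log E_\lambda e^{-(1+\lambda)|W|^2/18}=-(K/2)\log(10/9)+o(K).$$
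Since $\log(10/9)>0.1$, Markov's inequality shows that $(1+\lambda)|W|^2\ge0.9K$ with the required probability. The same holds for $W'$. By Lemma 5 and (10), $(1+\lambda)|W^\top W'|\le0.1K$ with the required probability. These three bounds imply (a).

(b) $\sum_{i\in P}p_i^2\ge K/8$. The matrix $F=\sum_iz_iz_i'x_ix_i^\top$ depends only on $P$, and $\|F\|\le1$. Given $z$, its Frobenius norm is a seminorm of $z'$. This seminorm has Gaussian mean at most $\sqrt{Kh}$. Its Lipschitz constant is at most $\sqrt h$, because $\sum_jH_{ij}^2=h_i$. By (F5), $\|F\|_{\rm F}\le C\sqrt{Kh}$. Applying (F5) to $V$ given $P$ then gives $|FV|\le\sqrt K/8\le|V|/4$. Finally,
$$\sum_{i\in P}p_i^2=(|V|^2-V^\top FV)/2\ge3|V|^2/8 .$$

(c) $p=q+q'$, with $\|q\|_\infty\le\beta$ and $|q'|\le\sqrt K/40$. Define
$$\|V\|_*=\inf\{|q'|+\sqrt K\,\|q\|_\infty/(40\beta):XV=q+q'\}\le|V| .$$
For Gaussian $G$, truncate the entries of $XG$ at $\beta_1=(h\beta^2)^{1/4}=o(\beta)$. The remainder has expected squared norm at most $3Kh/\beta_1^2=o(K)$. Hence $E\|G\|_*=o(\sqrt K)$, and (F5) gives (c).

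Condition on a pair $(z,z')$ satisfying (10) and (a)–(c). Averaging over the matching,
$$E|\Delta p|^2=\sum_{i\in P}p_i^2-\frac2m\sum_{i\in P_+}p_i\sum_{j\in P_-}p_j\ge\frac K8-\frac{CK^2}n\ge\frac K9 .$$
By (c), $E|\Delta q|^2\ge K/16$. Apply (F7) to the entries $(q_i-q_j)^2/(4\beta^2)$. It shows that $|\Delta q|\ge\sqrt K/6$ with probability at least $1-2e^{-cK}$.

The vector in (9) is now $\xi=2s\lambda(1+\lambda)^{-1/2}\Delta(q+q')+\xi'$, where $|\xi'|\le C\sqrt{1+\lambda}$. The entries of $2s\lambda(1+\lambda)^{-1/2}\Delta q$ lie in $[-1,1]$. The sine is $1$-Lipschitz, and $|\sin x|\ge|x|/2$ on $[-1,1]$. Therefore
$$\Big(\sum_k\sin^2\xi_k\Big)^{1/2}\ge\frac{2|s|\lambda}{\sqrt{1+\lambda}}\Big(\frac1{12}-\frac{\sqrt2}{40}\Big)\sqrt K-C\sqrt{1+\lambda}\ge\sqrt{1+\lambda}\,(c\kappa|s|-C).$$
Lemma 4(3) and (9) complete the proof. ∎

**Proof of Theorem 2.** Let $\lambda_0=K^{-1/2}$. We choose $\lambda$ according to two cases.

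- If $a<E_{\lambda_0}|W|^2$, choose $\lambda\in(\lambda_0,2/v)$ with $E_\lambda|W|^2=a$. This is possible by Lemma 6 and continuity.
- Otherwise take $\lambda=\lambda_0$. The derivative of $E_\lambda|W|^2$ in $\lambda$ is $-\operatorname{Var}_\lambda|W|^2/2$, so $E_{\lambda_0}|W|^2\ge K-C\sqrt K$.

In both cases $(1+\lambda)v\to1$, and $D=\kappa\mathcal M/\sqrt2+\mu_n$ with a constant $\mu_n=O(1)$. After multiplying $b$ by a factor tending to one, we have $T=T_\lambda$.

Apply Lemma 1 with $E_n=E_\lambda$, $D^*=\kappa G_1/\sqrt2+\mu_n$ and $T^*=G_2$. Hypothesis 1 is immediate. For hypothesis 2, change variables to $\kappa s$. Lemma 6 gives pointwise convergence. Lemma 7 gives an integrable bound, apart from a term of total size $O(\kappa e^{-cK})=o(1)$.

Hence $E_\lambda\psi(D)>0$ for large $n$, so acceptable assignments exist. Under ReM, $T\xrightarrow{d}\mathcal N(0,1)$, which is the limit required in Section A.2. ∎

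### A.6 Proofs of Propositions 1–3

**Proof of Proposition 1.** Divide the units into three blocks of size $Km$, and divide the first block into $K$ strata of size $m$. In each stratum, and in the second block, label half of the units $+$ and half $-$. Let $S_k$ be the signed sum of the $z_i$ over stratum $k$. Let $T_0$ be the signed sum over the second block, divided by $\sqrt{Km}$.

Put $\mu=\min(K,m)$ and $\eta^2=1/\max(K,m)$. Choose the outcome so that $y^\top z=T_0$. Choose the covariates, before orthonormalization, so that their imbalance vector is
$$w=m^{-1/2}S+\eta T_0\mathbf 1 .$$
Both vanish on the third block. Then $|W|^2=w^\top(I+\eta^2\mathbf 1\mathbf 1^\top)^{-1}w\le|w|^2$. Also $h\sim1/m$ and $R^2=K\eta^2/(1+K\eta^2)\le1/2$, and Condition 1 holds.

Let the $z_i$ be independent signs, and let $\mathcal S$ be the event $\sum z_i=0$. Given $(S,T_0)$, the total over the first two blocks is even, has mean zero, and has variance at most $2n$. The local limit theorem for the third block therefore gives $P(\mathcal S\mid S,T_0)\asymp n^{-1/2}$, uniformly.

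*(a)* The proposed limit law gives the interval $[1/2,1]$ a probability bounded away from zero. It therefore suffices to prove, for independent signs, that
$$P(|W|^2\le a,\ 1/2\le T_0\le1)=o\{P(|W|^2\le a)\}.\tag{12}$$

Put $a_1=(\sqrt a-\eta/\sqrt K)^2\sim a$. Reweight the law of $S_1$ by $e^{-\lambda S_1^2/2m}$. If $\lambda\to\infty$ and $\lambda=o(m)$, a Riemann sum shows that $\sqrt{\lambda/m}\,S_1$ then converges to $\mathcal N(0,1)$, together with all its moments. We can thus choose $\lambda\sim K/a$ so that the reweighted mean of $S_1^2/m$ is $a_1/K$. For this choice, $\lambda(a-a_1)\to0$.

Define $\Theta(\theta)=E\exp\{-\lambda(m^{-1/2}S_1+\theta)^2/2\}$. Under the reweighted product law, the Berry–Esseen theorem gives $P\{0\le\lambda(a_1-|S|^2/m)\le C\}\ge cK^{-1/2}$. Independently of $S$, we have $P(|T_0|\le1/K)\ge c/K$. These two events together imply acceptance, so
$$P(|W|^2\le a)\ge cK^{-3/2}e^{\lambda a/2}\,\Theta(0)^K.\tag{13}$$

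Since $m$ is even, $\Theta(\theta)/\Theta(0)$ is the mean of $\cos(\theta g)$ under the probability density proportional to $\cos^m(g/\sqrt m)e^{-g^2/2\lambda}$. In particular, $\Theta(\theta)\le\Theta(0)$. The normalizing integral is $O(1)$, so the interval $|g-\pi\sqrt m|\le1$ has probability at least
$$c\exp\{-(1+o(1))\pi^2m/2\lambda\}=\mu^{-\gamma+o(1)}.$$
On this interval, $1-\cos(\theta g)\ge c\eta^2m=c\mu/K$ for $\theta\in[\eta/4,5\eta/4]$. For such $\theta$,
$$\Theta(\theta)^K\le\Theta(0)^K\exp(-\mu^{1-\gamma+o(1)}).$$

Let $\beta\sim\mathcal N(0,\eta^2/\lambda)$. Then
$$e^{-\lambda|W|^2/2}=(1+K\eta^2)^{1/2}E_\beta\, e^{-\lambda|w-\beta\mathbf 1|^2/2},\qquad P(|\beta|>\eta/4)\le2e^{-\lambda/32}.$$
By Markov's inequality, the left side of (12) is at most
$$Ce^{\lambda a/2}\,\Theta(0)^K\{\exp(-\mu^{1-\gamma+o(1)})+e^{-\lambda/32}\}.$$
Both $\mu$ and $\lambda$ exceed a fixed positive power of $K$. Comparison with (13) proves (12).

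*(b)* Here $R^2\to0$, and acceptance means $(S_1+T_0)^2\le\gamma+o(1)$. For each even $s$, the bounded sequence $\sqrt m\,P(S_1=s)$ tends to a positive limit that does not depend on $s$. The same is true of $\sqrt n\,P(\mathcal S\mid S_1,T_0)$ for bounded $(S_1,T_0)$, because the total over the first two blocks is then asymptotically normal with mean zero and variance $2m$.

Under ReM, the law of $T_0$ therefore converges to the density proportional to
$$e^{-t^2/2}\,\#\{s\in2\mathbb Z:|s+t|\le\sqrt\gamma\}.$$
This is not the standard normal density unless $\sqrt\gamma$ is an integer. ∎

**Proof of Proposition 2.** By symmetry, assume $r=r_1<1/2$. Let $n=4Km$, where $rm$ is an integer and $K/m\to2\gamma$. Half of the units form $K$ strata, each made of two cells of size $m$. Covariate $k$ equals $\pm(2m)^{-1/2}$ on the two cells of stratum $k$, and zero elsewhere. Let $y_i=1$ on the strata and $y_i=-1$ on the remaining units.

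Then $h=1/(2m)$ and $R^2=0$. The estimation error is a positive multiple of $N-nr/2$, where $N$ is the number of treated units in the strata. It suffices to show that $\liminf P(N<nr/2)>1/2$ under ReM.

Start from independent Bernoulli($r$) assignment. Let $A_k$ and $B_k$ be the treated counts in the two cells of stratum $k$, and put $s_k=A_k-B_k$. Condition on any accepted vector $s$, so that $\sum s_k^2\le C\epsilon mK$. The $A_k$ are then independent noncentral hypergeometric variables. Each is distributed as a constant plus a sum of at most $m$ independent Bernoulli variables (Kou and Ying 1996).

Let $\mu_k$ and $V_k\le m/4$ be the conditional mean and variance of $(A_k+B_k)/2$, and put $\theta=r/(1-r)<1$. The ratio of consecutive probabilities gives $E(A_kB_k)=\theta^2E\{(m-A_k)(m-B_k)\}$, which rearranges to
$$\frac{rm-\mu_k}{1-r}\,\{\theta(m-\mu_k)+\mu_k\}=(1-\theta^2)(V_k-s_k^2/4).$$
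The factor in braces lies in $[\theta m,m]$.

If $|s_k|\le\sqrt m$, the binomial local limit theorem bounds every conditional probability of $A_k$ by $C/\sqrt m$, so $V_k\ge cm$. For small $\epsilon$, this covers at least half of the strata. It follows that $\sum V_k\asymp n$ and
$$\sum_k(rm-\mu_k)\asymp K\asymp\sqrt n .$$
Given $s$, the variable $(N-nr/2)/\sqrt n$ is therefore asymptotically normal, with variance of order one and mean in $[-C,-c]$.

Conditioning on the total number treated reweights its law by a binomial probability for the remaining units. By the local limit theorem, this weight is asymptotically a Gaussian density centered at zero. The reweighted law is again asymptotically normal, with variance of order one and mean at most $-c'<0$. These bounds are uniform over accepted $s$, which proves the claim. ∎

**Proof of Proposition 3.** Take $K+1$ strata of size $m$, and use $K$ of the stratum indicators as covariates. Then $h=1/m-1/n$. Let $y_i=\pm1$, with each sign on half of every stratum, so that $R^2=0$.

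If $\Sigma_k$ is the sum of the $z_i$ over stratum $k$, then $|W|^2=\sum\Sigma_k^2/m$. Given the $\Sigma_k$, the variable $y^\top z$ is a sum of independent, bounded, centered contributions from the strata. On the acceptance region, its conditional variance is
$$\frac m{m-1}(n-|W|^2)\ge(1+o(1))\,\frac{m-1/2}{m-1}\,n .$$
By the Berry–Esseen theorem, $\liminf P(y^\top z/\sqrt n>1)>P(\varepsilon_0>1)$ under ReM. ∎
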